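\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\begin{document}

\title{Lengths and Parity of Binary LCD Codes\\ with Large Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishizuka and Kamio proved that a sufficiently long binary linear complementary dual (LCD) $[n,n-m]$ code with minimum distance at least $4$ satisfies $n\equiv m \pmod 2$. We strengthen this theorem in two directions. First, for every $m\ge 7$ we find exactly the lengths for which such a code exists. This determines the optimal minimum distance for all $n>2^{(m+1)/2}$ and completes codimensions $9$ and $10$. Second, we prove a structure theorem that forces long codes of minimum distance $2t+2$ to be even. It shows that the dependence on the parity of the length also occurs at minimum distances $6$, $8$ and $10$, in each case for an infinite set of codimensions with bounded gaps. For minimum distance $6$ and even codimension, our threshold is asymptotically best possible.
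\end{abstract}

\section{Introduction}

A linear code is a linear complementary dual (LCD) code if it meets its dual only in the zero vector. The notion is due to Massey~\cite{massey}, and Carlet and Guilley~\cite{CG} applied it to countermeasures against side-channel attacks. Over fields with more than three elements, every code is equivalent to an LCD code~\cite{CMTQP}. Over $\F_2$ the condition is a real restriction, and a basic problem is to find the largest minimum distance $d_2^E(n,k)$ of a binary LCD $[n,k]$ code.

The values for $n\le 24$ are known~\cite{AH}, and partial tables reach $n=50$~\cite{bouy,WLL}. For fixed codimension $m=n-k$, Araya, Harada, Ishizuka and Tanaka~\cite{AHIT} located the length at which $d_2^E(n,n-m)$ drops to $2$. Ishizuka and Kamio~\cite{IK} then studied minimum distance $4$ by means of caps. Their main theorem says that if $m\ge7$ and $n>5\cdot2^{m-4}-m$, then an LCD $[n,n-m,\ge4]$ code can exist only when $n\equiv m\pmod 2$ and $n\le 2^{m-1}-m$. With~\cite{AHIT} and a computer search, this settled codimensions $7$ and $8$, where $d_2^E(n,n-m)$ alternates between $3$ and $4$ over a range of lengths. The case $m\ge9$ was posed as an open problem.

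Two things are missing from this picture. The condition of~\cite{IK} is only necessary, and for general $m$ that paper constructs codes of just two lengths. Moreover, its proof rests on the classification of large binary caps~\cite{DT,BW}, and no such classification is available for larger minimum distances. Even the maximum length $N(m,d)$ of an unrestricted $[n,n-m,\ge d]$ code is known only up to a constant factor for fixed $d\ge5$; see~\cite{CP} for $d=5$.

\paragraph{Our Contribution.}
We address both points.
\begin{enumerate}
\item \emph{The set of lengths}: For every $m$ and every $d\ge3$, the lengths of LCD $[n,n-m,\ge d]$ codes form an interval, possibly followed, when $d$ is even, by a progression of difference $2$ (Theorem~\ref{thm:lengths}).
\item \emph{Minimum distance $4$}: For $n>m\ge7$, an LCD $[n,n-m,\ge4]$ code exists if and only if
\[
n\le 5\cdot2^{m-4}-m,\quad\text{or}\quad n\equiv m \!\!\pmod 2\ \text{ and }\ n\le2^{m-1}-m
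\]
(Theorem~\ref{thm:four}). This gives $d_2^E(n,n-m)$ for all $n>2^{(m+1)/2}$, and for all $n$ when $m\in\{9,10\}$. We also describe the codes near the threshold (Proposition~\ref{prop:classify}).
\item \emph{Structure theorem for larger distances}: For every $t\ge2$, we give a length beyond which all $[n,n-m,\ge2t+2]$ codes are even (Theorem~\ref{thm:structure}). For $t=2$ and even $m$ this length is $(1+o(1))N(m-2,5)$, which is best possible (Corollary~\ref{cor:six}).
\item \emph{Alternation at distances $6$, $8$ and $10$}: For each of these $d$, and for an infinite set of codimensions $m$ with bounded gaps, $d_2^E(n,n-m)$ alternates between $d-1$ and $d$ on a positive proportion of the lengths up to $N(m,d)$ (Theorem~\ref{thm:alt}). For $d=6$, this set contains $2s$ or $2s+1$ for every large $s$.
\end{enumerate}

The necessity in (2) is the theorem of~\cite{IK}. The new ingredient in (1) and (2) is a refinement of a shortening result of Bouyuklieva~\cite{bouy}. For (3), we replace a sparse set by its large Fourier coefficients. This follows the dense-model approach of Conlon, Fox, Sudakov and Zhao~\cite{CFSZ} to $5$-cycles in graphs with few $4$-cycles and to Sidon sets, which was developed further in~\cite{pascadi,zhang}. The conclusion resembles the theorems of Allen, Keevash, Sudakov and Verstra\"ete~\cite{AKSV} on nearly bipartite graphs. The use of Chebyshev polynomials to turn the absence of short odd cycles into a spectral bound is also known; see, for example,~\cite{JY}. To our knowledge, the statements in (3) and (4) are new.

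\paragraph{Organization.}
Section~\ref{sec:prelim} collects known facts on LCD codes and caps. Section~\ref{sec:short} describes the set of lengths of LCD codes. Section~\ref{sec:structure} proves the structure theorem. Section~\ref{sec:det} combines these results to determine $d_2^E(n,n-m)$, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear Codes and LCD Codes}

All codes are binary, linear and nonzero. Vectors are rows, $\gen{x,y}$ is the standard inner product, and $\mathbf 1$ is the all-one vector. A code is \emph{even} if all its words have even weight, and \emph{odd-like} otherwise. A code with generator matrix $G$ and parity-check matrix $H$ is LCD if and only if $GG^T$ is nonsingular, and if and only if $HH^T$ is nonsingular~\cite{massey}.

\begin{definition}
For $d\ge3$, let $N(m,d)$ be the largest $n$ for which an $[n,n-m,\ge d]$ code exists. Let $L(m,d)$ be the largest $n$ for which an odd-like LCD $[n,n-m,\ge d]$ code exists. If there is no such code, the corresponding number is defined to be $m$.
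\end{definition}

The sphere-packing bound and the BCH codes give
\begin{equation}\label{eq:bounds}
\binom{N(m,2t+1)}{t}\le2^m,\quad N(m,5)<2^{(m+1)/2},\quad N(ts,2t+1)\ge2^s-1.
\end{equation}

The next lemma is known~\cite{CMTQ,bouy,WLL}. We include a short proof.

\begin{lemma}\label{lem:columns}
Let $C$ be an LCD $[n,k,\ge2]$ code with generator matrix $G$.
\begin{enumerate}
\item If $C$ is even, then $k$ is even, and appending a nonzero column to $G$, or deleting one from $G$, gives an odd-like LCD code of dimension $k$.
\item If $C$ is odd-like and $k$ is even, then adding an overall parity check gives an even LCD code.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=GG^T$. Appending or deleting a column $y^T$ replaces $A$ by $A+y^Ty$, whose determinant is $1+yA^{-1}y^T$.

(1) Here $A$ is nonsingular and alternating, so $k$ is even. With $z=yA^{-1}$ we have $yA^{-1}y^T=zAz^T=0$. Since $y\ne0$, some row of the new matrix has odd weight.

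(2) An odd-like LCD code has an orthonormal basis~\cite{CMTQ}. We may thus take $A=I_k$ and $y=\mathbf 1$, and the determinant is $1+k=1$.
\end{proof}

\begin{lemma}[Li, Shi and Liu~\cite{LSL}]\label{lem:hull}
If $C$ is an $[n,k,d]$ code with $\dim(C\cap C^\perp)=h<k$, then $C$ has a shortened code that is an LCD $[n-h,k-h,\ge d]$ code.
\end{lemma}

\subsection{Caps and Independent Sets}

A set $S\subseteq\F_2^m$ is \emph{$r$-independent} if all its subsets of size at most $r$ are linearly independent. A \emph{cap} is a $3$-independent set. Let $H_S$ be the matrix whose columns are the elements of $S$, and let $C_S$ be the code with parity-check matrix $H_S$. For $d\ge3$, the $[n,n-m,\ge d]$ codes are the codes $C_S$ with $S$ a spanning $(d-1)$-independent set of size $n>m$. By passing to a subcode, we see that every $(d-1)$-independent set in $\F_2^m$, spanning or not, has at most $N(m,d)$ elements. The code $C_S$ is even if and only if some hyperplane is disjoint from $S$.

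Following~\cite{IK}, put $U_S=H_SH_S^T=\sum_{s\in S}s^Ts$. This matrix has rank at most $|S|$. It is nonsingular if and only if $S$ spans $\F_2^m$ and $C_S$ is LCD. A polynomial of degree at most $2$ sums to zero over an affine subspace of dimension at least $3$. Hence, if $T$ is a union of cosets of a subspace of dimension at least $3$, then
\begin{equation}\label{eq:gram}
U_T=0\quad\text{and}\quad U_{T\setminus X}=U_X\ \text{ for all }X\subseteq T.
\end{equation}

We use two results on large caps.

\begin{theorem}[\cite{DT,BW}]\label{thm:bw}
Let $m\ge4$, and let $T\subseteq\F_2^m$ be a maximal cap with $|T|>2^{m-2}$. Then either $T$ is the complement of a hyperplane, or, for some $0\le j\le m-4$, we have $|T|=2^{m-2}+2^j$ and $T$ is a union of cosets of a $j$-dimensional subspace.
\end{theorem}

\begin{theorem}[{Ishizuka and Kamio~\cite[Theorem~13]{IK}}]\label{thm:ik}
Let $m\ge7$. A cap $S\subseteq\F_2^m$ with $|S|>5\cdot2^{m-4}-\operatorname{rank}(U_S)$ is disjoint from some hyperplane.
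\end{theorem}

\section{Shortening and the Lengths of LCD Codes}\label{sec:short}

Bouyuklieva~\cite{bouy} showed that an odd-like LCD code can be shortened on one coordinate to an LCD code. The result may be even, and then the step cannot be repeated. The following lemma removes this obstacle.

\begin{lemma}[Odd-like Shortening]\label{lem:short}
Let $k,d\ge2$. If there is an odd-like LCD $[n,k,\ge d]$ code, then there is an odd-like LCD $[n-1,k-1,\ge d]$ code.
\end{lemma}

\begin{proof}
Let $C$ be the given code. The inner product is nondegenerate on $C$, so for each $i$ there is a unique $p_i\in C$ with $\gen{x,p_i}=x_i$ for all $x\in C$. The word $c=p_1+\dots+p_n$ satisfies $\gen{x,c}\equiv\wt(x)\pmod 2$ for all $x\in C$. Thus $c\neq0$, and
\[
c_i=\gen{c,p_i}=\gen{p_i,p_i}\qquad(1\le i\le n).
\]
For $i\in\supp(c)$, the subcode $D_i=\{x\in C:x_i=0\}$ is therefore the orthogonal complement in $C$ of a non-isotropic vector $p_i$. So $D_i$ is LCD and has dimension $k-1$.

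Suppose that $p_i\ne c$ for some $i\in\supp(c)$. Then $\gen{\cdot,p_i}$ and $\gen{\cdot,c}$ are distinct nonzero functionals on $C$, so they have different kernels. Hence $D_i$ is odd-like, and we delete its $i$th coordinate.

Otherwise, all the $D_i$ with $i\in\supp(c)$ equal the even subcode of $C$. This even LCD code vanishes on $\supp(c)$, and $\wt(c)\ge2$. Deleting two coordinates of $\supp(c)$ gives an even LCD $[n-2,k-1,\ge d]$ code. We append a nonzero column and apply Lemma~\ref{lem:columns}(1).
\end{proof}

\begin{theorem}[Lengths of LCD Codes]\label{thm:lengths}
Let $d\ge3$ and $n>m\ge2$.
\begin{enumerate}
\item An odd-like LCD $[n,n-m,\ge d]$ code exists if and only if $n\le L(m,d)$.
\item If $d$ is odd, an LCD $[n,n-m,\ge d]$ code exists if and only if $n\le L(m,d)$.
\item If $d$ is even, an even LCD $[n,n-m,\ge d]$ code exists if and only if $n\equiv m\pmod2$ and $n\le L(m-1,d-1)+1$.
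\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma~\ref{lem:short} repeatedly.

(2) An even LCD $[n,n-m,\ge d]$ code has minimum distance at least $d+1$. Replace a nonzero column of its generator matrix by a zero column. By Lemma~\ref{lem:columns}(1), this gives an odd-like LCD $[n,n-m,\ge d]$ code. Now use (1).

(3) If such a code exists, Lemma~\ref{lem:columns}(1) shows that $n-m$ is even and gives an odd-like LCD $[n-1,n-m,\ge d-1]$ code. Conversely, under the stated conditions, (1) provides an odd-like LCD $[n-1,n-m,\ge d-1]$ code. Since $d-1$ is odd, its extension has minimum distance at least $d$, and it is LCD by Lemma~\ref{lem:columns}(2).
\end{proof}

\begin{corollary}\label{cor:window}
Let $d\ge4$ be even and $m\ge4$.
\begin{enumerate}
\item $L(m,d-1)\ge N(m,d-1)-m$ and $L(m,d)\ge N(m-2,d-1)-m$.
\item Suppose that $L(m,d)<n\le N(m-1,d-1)-m$. Then $d_2^E(n,n-m)\ge d$ if $n\equiv m\pmod2$, and $d_2^E(n,n-m)=d-1$ otherwise.
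\end{enumerate}
\end{corollary}

\begin{proof}
(1) The first inequality, which we prove for all $m\ge2$, is trivial if $N(m,d-1)\le2m$. Otherwise it follows from Lemma~\ref{lem:hull} and Theorem~\ref{thm:lengths}(2), because $h\le m$ for a code of codimension $m$.

For the second, put $L'=L(m-2,d-1)$. By the first inequality it suffices to show $L(m,d)>L'$, and we may assume $L'\ge m$. Choose $n'\in\{L',L'+1\}$ with $n'\equiv m-1\pmod2$. Theorem~\ref{thm:lengths}(3) gives an even LCD $[n',n'-m+1,\ge d]$ code. Appending a nonzero column shows that $L(m,d)\ge n'+1$.

(2) By (1), $n\le L(m-1,d-1)$. Theorem~\ref{thm:lengths} now shows that an LCD $[n,n-m,\ge d]$ code exists exactly when $n\equiv m\pmod2$. It also gives an LCD $[n-1,n-m,\ge d-1]$ code, to which we append a zero coordinate.
\end{proof}

Thus alternation occurs whenever odd-like codes are sufficiently shorter than the longest even codes. The next section bounds the length of odd-like codes.

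\section{Large Independent Sets}\label{sec:structure}

In this section $t\ge2$ is fixed, and $S\subseteq\F_2^m$ is a $(2t+1)$-independent set of size $n$. We show that if $S$ is large, then some hyperplane misses most of $S$. The first lemma will then force this hyperplane to miss all of $S$.

\begin{lemma}[Projection]\label{lem:proj}
If a hyperplane $H$ meets $S$, then $|S\setminus H|\le N(m-2,2t+1)+1$.
\end{lemma}

\begin{proof}
We may assume $S\not\subseteq H$. Fix $x\in S\cap H$ and $s_0\in S\setminus H$. Consider the images of the vectors $s+s_0$, for $s\in S\setminus H$ with $s\ne s_0$, in $H/\gen{x}\cong\F_2^{m-2}$. Suppose that the images indexed by a nonempty set $J$ with $|J|\le2t$ sum to zero. Put $J'=J$ if $|J|$ is even and $J'=J\cup\{s_0\}$ otherwise. Then $|J'|\le2t$, and either $J'$ or $J'\cup\{x\}$ sums to zero. This is impossible. Hence the images are distinct and form a $2t$-independent set.
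\end{proof}

\subsection{Moments}

For $v\in\F_2^m$, put
\[
\lambda(v)=\frac1n\sum_{s\in S}(-1)^{\gen{v,s}},\qquad\text{so that}\qquad |S\setminus\gen{v}^\perp|=\frac{1-\lambda(v)}2\,n.
\]
Let $\xi_1,\xi_2,\dots$ be independent uniformly random elements of $S$. For a subspace $W\subseteq\F_2^m$ and $j\ge1$, orthogonality of characters gives
\begin{equation}\label{eq:g}
g_{W,j}(x):=\sum_{v\in W}\lambda(v)^j(-1)^{\gen{v,x}}=|W|\Pr[\xi_1+\dots+\xi_j\in x+W^\perp]\ge0.
\end{equation}

\begin{lemma}[Moment Bounds]\label{lem:moments}
Suppose that $n^t\ge t!\,2^m/K$, where $K>0$.
\begin{enumerate}
\item For every subspace $W$ and every $j\ge t$, $\sum_{v\in W}\lambda(v)^j\le K+\binom t2|W|/n$.
\item $\sum_{v\in\F_2^m}\lambda(v)^{2t}\le2^tK$.
\item $\sum_{v\in\F_2^m}\lambda(v)^{2t+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Different $t$-subsets of $S$ have different sums. So at most $t!\,|W^\perp|$ ordered $t$-tuples of distinct elements have their sum in a given coset of $W^\perp$. The probability that $\xi_1,\dots,\xi_t$ are not distinct is at most $\binom t2/n$. Condition on $\xi_{t+1},\dots,\xi_j$ in~\eqref{eq:g} with $x=0$, and use $|W||W^\perp|=2^m$.

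(2), (3) Take $W=\F_2^m$ and $x=0$ in~\eqref{eq:g}. If at most $2t+1$ elements of $S$, repetitions allowed, sum to zero, then each occurs an even number of times. So there are no zero-sum $(2t+1)$-tuples, and there are at most $(2t-1)!!\,n^t\le2^tt!\,n^t$ zero-sum $2t$-tuples.
\end{proof}

\subsection{Hyperplanes with Few Points}

Put $\ell=2\lfloor t/2\rfloor+1$, and let $T_\ell$ be the Chebyshev polynomial defined by $T_\ell(\cos\phi)=\cos\ell\phi$. It is an odd polynomial, and $1+T_\ell(z)\ge0$ for all $z\ge-1$.

\begin{proposition}\label{prop:cheb}
Let $0<\theta<1$ and $0<K<1+T_\ell(1/\theta)$. If $m$ is sufficiently large in terms of $t,\theta,K$, and $n^t\ge t!\,2^m/K$, then $\lambda(v)<-\theta$ for some $v$.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $S_i\subseteq\F_2^{m_i}$ with $m_i\to\infty$. Then $|S_i|\to\infty$. Write $\lambda_i$ for the function $\lambda$ of $S_i$. List the vectors of $\F_2^{m_i}$ as $v_{i,1}=0,v_{i,2},\dots$ in nonincreasing order of $|\lambda_i|$. By a diagonal argument, we may assume that $\lambda_i(v_{i,r})$ tends to a limit $\mu_r$ for each $r$. Then $\mu_1=1$, and $\mu_r\ge-\theta$ for all $r$.

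Let $W_{i,r}$ be the span of $v_{i,1},\dots,v_{i,r}$, so that $|W_{i,r}|\le2^r$. Let $g_{i,r,j}$ be the function~\eqref{eq:g} for $S_i$ and $W_{i,r}$. Below, $o(1)$ refers to $i\to\infty$ with $r$ and $r'$ fixed.

\emph{Step 1: power sums.}
Put $u=2\lceil t/2\rceil$. Then $u$ is even, $u\ge t$ and $u+\ell=2t+1$. Lemma~\ref{lem:moments}(1) gives
\begin{equation}\label{eq:local}
\sum_{v\in W_{i,r}}\lambda_i(v)^u\le K+o(1).
\end{equation}
Hence the series $\sigma_j=\sum_{r\ge1}\mu_r^j$ converges absolutely for $j\ge u$, we have $\sigma_u\le K$, and $\mu_r\to0$.

Let $j>u$ and $r\le r'$. Every $v\in W_{i,r'}$ other than $v_{i,1},\dots,v_{i,r}$ satisfies $|\lambda_i(v)|^j\le|\lambda_i(v_{i,r})|\,\lambda_i(v)^u$. So~\eqref{eq:local} gives
\begin{equation}\label{eq:approx}
\Bigl|g_{i,r',j}(x)-\sum_{a\le r}\mu_a^j\Bigr|\le K|\mu_r|+o(1)\qquad\text{uniformly for }x\in W_{i,r}^\perp.
\end{equation}
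Taking $x=0$ and $r'=r$, and letting first $i$ and then $r$ tend to infinity, we obtain $\sigma_j\ge0$.

\emph{Step 2: $\sigma_j=0$ for all odd $j$ with $u<j\le2t+1$.}
By Lemma~\ref{lem:moments}(2) and (3),
\[
\Bigl|\sum_{a\le r}\lambda_i(v_{i,a})^{2t+1}\Bigr|=\Bigl|\sum_{a>r}\lambda_i(v_{i,a})^{2t+1}\Bigr|\le2^tK\,|\lambda_i(v_{i,r})|,
\]
and therefore $\sigma_{2t+1}=0$. It remains to show that if $j>u$ and $\sigma_j>0$, then $\sigma_{j+2}>0$.

Choose $r$ such that $\eta=\sum_{a\le r}\mu_a^j-K|\mu_r|$ is positive, and let $r'\ge r$. The function $g_{i,r',j}$ is nonnegative everywhere, and by~\eqref{eq:approx} it is at least $\eta-o(1)$ on $W_{i,r}^\perp$. By~\eqref{eq:g},
\[
\Pr[\xi_1+\xi_2\in W_{i,r}^\perp]=\frac1{|W_{i,r}|}\sum_{v\in W_{i,r}}\lambda_i(v)^2\ge2^{-r}.
\]
Consequently
\[
g_{i,r',j+2}(0)=\mathbb E\,g_{i,r',j}(\xi_1+\xi_2)\ge2^{-r}\eta-o(1).
\]
Apply~\eqref{eq:approx} with $r'$ in place of $r$ and $j+2$ in place of $j$. This gives $\sum_{a\le r'}\mu_a^{j+2}+K|\mu_{r'}|\ge2^{-r}\eta$. Letting $r'\to\infty$, we get $\sigma_{j+2}\ge2^{-r}\eta>0$.

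\emph{Step 3: conclusion.}
The polynomial $z^uT_\ell(z/\theta)$ is a linear combination of the powers $z^j$ with $j$ odd and $u<j\le2t+1$. By Step~2,
\[
\sum_{r\ge1}\mu_r^u\bigl(1+T_\ell(\mu_r/\theta)\bigr)=\sigma_u\le K.
\]
All terms on the left are nonnegative, and the first is $1+T_\ell(1/\theta)>K$. This is a contradiction.
\end{proof}

For $t=2$ we can take $\theta$ arbitrarily close to $1$. We need two results on dense sets.

\begin{theorem}[{Green~\cite[Theorem~1.5]{green}}]\label{thm:green}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $Q$ is a finite abelian group and $x_1+\dots+x_5=0$ has at most $\delta|Q|^4$ solutions with all $x_i$ in $F\subseteq Q$, then all these solutions can be destroyed by deleting at most $\varepsilon|Q|$ elements of $F$.
\end{theorem}

\begin{theorem}[{Geelen~\cite[Theorem~1.1]{geelen}}]\label{thm:geelen}
If $F\subseteq\F_2^r$ has no subset of size $1$, $3$ or $5$ with sum zero, and $|F|>\frac7{64}2^r$, then some linear functional equals $1$ on all of $F$.
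\end{theorem}

This is the case $k=7$ of Geelen's theorem, which is stated for sets of rank at least $6$. In smaller rank, every minimal dependent set has at most $6$ elements, so $F$ has no odd zero-sum subset and the conclusion is immediate.

\begin{proposition}\label{prop:six}
Let $t=2$, $0<\theta<1$ and $0<K<64/7$. If $m$ is sufficiently large in terms of $\theta,K$, and $n^2\ge2^{m+1}/K$, then $\lambda(v)<-\theta$ for some $v$.
\end{proposition}

\begin{proof}
Fix $K'$ with $K<K'<64/7$. Choose $\gamma>0$ with $1-10\gamma>\theta$ and $(1-5\gamma)^2/K'>7/64$. Let $\delta$ be given by Theorem~\ref{thm:green} for $\varepsilon=\gamma^2$, and put $\eta=\delta\gamma^5/40$.

Let $W$ be the span of $\{v:|\lambda(v)|\ge\eta\}$. By Lemma~\ref{lem:moments}(2), $\sum_v\lambda(v)^4<40$, so $\dim W\le40/\eta^4$. For large $m$, Lemma~\ref{lem:moments}(1) and (3) give
\[
\sum_{v\in W}\lambda(v)^2\le K',\qquad \sum_{v\in W}\lambda(v)^5=-\sum_{v\notin W}\lambda(v)^5\le40\eta=\delta\gamma^5.
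\]
Put $Q=\F_2^m/W^\perp$, and for $x\in Q$ put $f(x)=|Q|\cdot|S\cap x|/n$. By~\eqref{eq:g}, the two inequalities read
\[
\frac1{|Q|}\sum_{x\in Q}f(x)^2\le K',\qquad\frac1{|Q|^4}\sum_{x_1+\dots+x_5=0}f(x_1)\cdots f(x_5)\le\delta\gamma^5.
\]
For $Y\subseteq Q$, let $\nu(Y)$ be the proportion of elements of $S$ whose image lies in $Y$. The first inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
\nu(Y)^2\le K'\,|Y|/|Q|.
\end{equation}

The set $F=\{x:f(x)\ge\gamma\}$ has $\nu(F)\ge1-\gamma$ and contains at most $\delta|Q|^4$ solutions of $x_1+\dots+x_5=0$. Delete at most $\gamma^2|Q|$ elements to obtain a set $F'$ with no solution. By~\eqref{eq:cs}, $\nu(F')\ge1-\gamma-\gamma\sqrt{K'}\ge1-5\gamma$. By~\eqref{eq:cs} again, $|F'|>\frac7{64}|Q|$.

Since solutions may have repeated entries, $F'$ has no zero-sum subset of size $1$, $3$ or $5$. The linear functionals on $Q$ are given by the elements of $W$. So Theorem~\ref{thm:geelen} provides $v\in W$ that equals $1$ on $F'$, and then $\lambda(v)\le1-2\nu(F')\le-1+10\gamma<-\theta$.
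\end{proof}

\subsection{Structure Theorem}

\begin{theorem}[Long Codes Are Even]\label{thm:structure}
Let $t\ge2$, $0<\theta<1$ and $K>0$. Suppose that $K<1+T_\ell(1/\theta)$, where $\ell=2\lfloor t/2\rfloor+1$, or that $t=2$ and $K<64/7$. Then, for all sufficiently large $m$, every $[n,n-m,\ge2t+2]$ code with
\[
n\ge\max\Bigl\{\Bigl(\frac{t!\,2^m}{K}\Bigr)^{1/t},\ \frac{2}{1+\theta}\bigl(N(m-2,2t+1)+1\bigr)\Bigr\}
\]
is even. In particular, if such a code is LCD, then $n\equiv m\pmod2$.
\end{theorem}

\begin{proof}
Write the code as $C_S$. Proposition~\ref{prop:cheb} or~\ref{prop:six} gives a hyperplane $H$ with
\[
|S\setminus H|>\frac{1+\theta}2\,n\ge N(m-2,2t+1)+1.
\]
By Lemma~\ref{lem:proj}, $H$ is disjoint from $S$, so $C_S$ is even. The last assertion follows from Lemma~\ref{lem:columns}(1).
\end{proof}

\begin{corollary}[Threshold for Minimum Distance $6$]\label{cor:six}
As $m\to\infty$, every odd-like $[n,n-m,\ge6]$ code satisfies
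\[
n\le(1+o(1))\max\bigl\{N(m-2,5),\ \sqrt{7/32}\cdot2^{m/2}\bigr\}.
\]
For even $m$ this is sharp, even for LCD codes: $L(m,6)=(1+o(1))N(m-2,5)$.
\end{corollary}

\begin{proof}
Let $\theta\to1$ and $K\to64/7$ in Theorem~\ref{thm:structure}. For large even $m$, \eqref{eq:bounds} gives $N(m-2,5)\ge2^{m/2-1}-1>\sqrt{7/32}\cdot2^{m/2}$. The lower bound on $L(m,6)$ is Corollary~\ref{cor:window}(1).
\end{proof}

\section{Determination of $d_2^E(n,n-m)$}\label{sec:det}

\subsection{Minimum Distances $3$ and $4$}

Let $P=\{p_1,\dots,p_5\}\subseteq\F_2^4$ consist of a basis and the sum of its elements. The set $\Pi_m=P\times\F_2^{m-4}$ is a cap of size $5\cdot2^{m-4}$ that spans $\F_2^m$. It is classical~\cite{DT}, and an equivalent cap is used in~\cite[Proposition~16]{IK}.

\begin{lemma}\label{lem:pentagon}
Let $m\ge7$, and let $X\subseteq\Pi_m$ with $|X|<2^{m-4}$ and $U_X$ nonsingular. Then $C_{\Pi_m\setminus X}$ is an odd-like LCD code of codimension $m$ and minimum distance at least $4$.
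\end{lemma}

\begin{proof}
By~\eqref{eq:gram}, it remains only to find a word of odd weight. Identify $\F_2^{m-4}$ with the field of order $2^{m-4}$, and fix an element $\omega\ne0,1$. As $y$ ranges over this field, the sets
\[
\{(p_1,y),\ (p_2,y),\ (p_3,y),\ (p_4,\omega y),\ (p_5,(1+\omega)y)\}
\]
are pairwise disjoint, and each sums to zero. One of them avoids $X$ and gives a word of weight $5$.
\end{proof}

\begin{theorem}[Complete Determination for Minimum Distance $4$]\label{thm:four}
Let $n>m\ge7$. An LCD $[n,n-m,\ge4]$ code exists if and only if
\begin{equation}\label{eq:cond}
n\le5\cdot2^{m-4}-m,\quad\text{or}\quad n\equiv m\!\!\pmod2\ \text{ and }\ n\le2^{m-1}-m.
\end{equation}
If $n>N(m,5)$, and in particular if $n>2^{(m+1)/2}$, then
\[
d_2^E(n,n-m)=\begin{cases}
4&\text{if \eqref{eq:cond} holds},\\
3&\text{if \eqref{eq:cond} fails and }n\le2^m-m-1,\\
2&\text{if }n\ge2^m-m.
\end{cases}
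\]
\end{theorem}

\begin{proof}
We first recall from~\cite{AHIT} why the longest LCD code of codimension $r\ge3$ and minimum distance at least $3$ has length $2^r-r-1$. Let $X$ be the complement of $S$ in $\F_2^r\setminus\{0\}$. Then $U_S=U_X$ by~\eqref{eq:gram}. This matrix is singular if $|X|<r$ and nonsingular if $X$ is a basis. By Theorem~\ref{thm:lengths}(2), it follows that $L(r,3)=2^r-r-1$.

Next, $L(m,4)\le5\cdot2^{m-4}-m$ by Theorem~\ref{thm:ik}. Since $m<2^{m-4}$, we may apply Lemma~\ref{lem:pentagon} to a basis $X\subseteq\Pi_m$, and so equality holds. Theorem~\ref{thm:lengths}(1) and (3) now give the criterion~\eqref{eq:cond}; note that $L(m-1,3)+1=2^{m-1}-m+1$ does not have the parity of $m$.

If $n>N(m,5)$, then $d_2^E(n,n-m)\le4$. By Theorem~\ref{thm:lengths}(2), $d_2^E(n,n-m)\ge3$ exactly when $n\le2^m-m-1$. For larger $n$, take such a code of length $2^m-m-1$ or $2^m-m-2$, and append pairs of equal nonzero columns to its parity-check matrix $H$. This leaves $HH^T$ unchanged and gives an LCD $[n,n-m,2]$ code.
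\end{proof}

The rank argument of~\cite{IK} also shows that Lemma~\ref{lem:pentagon} accounts for all odd-like codes near the threshold.

\begin{proposition}\label{prop:classify}
Let $m\ge9$ and $n>9\cdot2^{m-5}-m$. Up to equivalence, the odd-like LCD $[n,n-m,\ge4]$ codes are exactly the codes $C_{\Pi_m\setminus X}$ with $X\subseteq\Pi_m$, $|X|=5\cdot2^{m-4}-n$ and $U_X$ nonsingular.
\end{proposition}

\begin{proof}
Such a set $X$ has $|X|<2^{m-5}+m<2^{m-4}$, so Lemma~\ref{lem:pentagon} applies to it.

Conversely, let $C_S$ be such a code, and let $T\supseteq S$ be a maximal cap. Then $|T|\ge n\ge2^{m-2}+8$, and $T$ is not the complement of a hyperplane. So Theorem~\ref{thm:bw} applies with $3\le j\le m-4$. By~\eqref{eq:gram}, $U_{T\setminus S}=U_S$ is nonsingular. Hence $|T|\ge n+m>2^{m-2}+2^{m-5}$, which forces $j=m-4$. Thus $T$ is the preimage of five points of $\F_2^4$. These points have no zero-sum subset of size $1$ or $3$, since $T$ is a cap. They have a zero-sum subset of odd size, since $C_S$ is odd-like. So the five points sum to zero and any four of them are independent. Therefore $T$ is equivalent to $\Pi_m$.
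\end{proof}

\subsection{Complete Results for Codimensions $9$ and $10$}

All values with $n\le24$ are known~\cite{AH}, so the following corollary completes these two codimensions. Some of its entries with $n\le50$ appear in~\cite{bouy,WLL}.

\begin{corollary}[Codimensions $9$ and $10$]
For $n\ge25$,
\[
d_2^E(n,n-9)=\begin{cases}
4&\text{if }n\in\{25,26,\dots,151\}\cup\{153,155,\dots,247\},\\
3&\text{if }n\in\{152,154,\dots,246\}\cup\{248,249,\dots,502\},\\
2&\text{if }n\ge503,
\end{cases}
\]
\[
d_2^E(n,n-10)=\begin{cases}
5&\text{if }n\in\{25,26,\dots,33\},\\
4&\text{if }n\in\{34,35,\dots,310\}\cup\{312,314,\dots,502\},\\
3&\text{if }n\in\{311,313,\dots,501\}\cup\{503,504,\dots,1013\},\\
2&\text{if }n\ge1014.
\end{cases}
\]
\end{corollary}

\begin{proof}
It is known that $N(9,5)=23$ and $N(10,5)=33$~\cite{grassl}. So Theorem~\ref{thm:four} covers everything except $m=10$ and $25\le n\le33$. An LCD $[33,23,5]$ code exists~\cite[Example~4.11]{WLL}, and Theorem~\ref{thm:lengths}(2) gives $d_2^E(n,n-10)\ge5$ in this range. Puncturing an $[n,n-10,\ge6]$ code shows that $n\le N(9,5)+1=24$, so equality holds.
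\end{proof}

\subsection{Alternation at Minimum Distances $6$, $8$ and $10$}

The threshold in Theorem~\ref{thm:structure} involves the unknown number $N(m-2,2t+1)$. We show that it often lies well below $N(m-1,2t+1)$, whatever the true values are. For comparison, recall that $N(m,2t+2)=N(m-1,2t+1)+1$.

\begin{theorem}[Alternation for Larger Distances]\label{thm:alt}
Let $(d,\rho)$ be one of $(6,\,0.85)$, $(8,\,0.99)$ and $(10,\,0.998)$. There is an infinite set $M_d$ of positive integers, with bounded gaps, such that the following hold for $m\in M_d$ and $N=N(m-1,d-1)$.
\begin{enumerate}
\item Every LCD $[n,n-m,\ge d]$ code with $n\ge\rho N$ is even and has $n\equiv m\pmod2$.
\item For $\rho N\le n\le N-m$,
\[
d_2^E(n,n-m)=\begin{cases}d&\text{if }n\equiv m\pmod2,\\ d-1&\text{otherwise}.\end{cases}
\]
\end{enumerate}
Moreover, $M_6$ contains $2s$ or $2s+1$ for every sufficiently large $s$.
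\end{theorem}

Since $N$ grows exponentially with $m$, the range in (2) contains $(1-\rho-o(1))N$ lengths.

\begin{proof}
Write $d=2t+2$ and $a_j=N(j,2t+1)$. The sequence $a_j$ is nondecreasing, so~\eqref{eq:bounds} shows that $a_j$ has order $2^{j/t}$. Suppose that (1) holds for a large $m$. Then $L(m,d)<\rho N$. The sphere-packing bound excludes minimum distance $2t+3$ for $n\ge\rho N$, so (2) follows from Corollary~\ref{cor:window}(2). It remains to find $m$ for which all odd-like $[n,n-m,\ge d]$ codes have $n<\rho a_{m-1}$.

\emph{Case 1: $d=6$.}
Put $\beta=0.845$, so that $\beta^2>1/\sqrt2$. By~\eqref{eq:bounds}, $a_{2s-2}<2^{s-1/2}$ and $a_{2s}\ge2^s-1$. Thus $a_{2s-2}\le\beta^2a_{2s}$ for large $s$, and some $m\in\{2s,2s+1\}$ satisfies $a_{m-2}\le\beta a_{m-1}$.

We also have $\sqrt{7/32}\cdot2^{m/2}\le\beta a_{m-1}$ for large $s$. Indeed, for $m=2s$ the left side is less than $2^{s-1}-1\le a_{m-2}$. For $m=2s+1$ it is less than $0.67\cdot2^s$, while $a_{m-1}\ge2^s-1$. Corollary~\ref{cor:six} now gives $n\le(\beta+o(1))a_{m-1}$ for odd-like codes, and $\beta<\rho$.

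\emph{Case 2: $d\in\{8,10\}$.}
Here $T_3(z)=4z^3-3z$ and $T_5(z)=16z^5-20z^3+5z$. We use the following constants.
\[
\begin{array}{ccccccc}
\hline
t&\ell&\theta&1+T_\ell(1/\theta)&K&\beta&\rho\\
\hline
3&3&5/8&12.584&12.5&0.8&0.99\\
4&5&9/13&48.55\ldots&48.5&0.843&0.998\\
\hline
\end{array}
\]
In both rows,
\begin{equation}\label{eq:const}
K<1+T_\ell(1/\theta),\qquad 2\beta^t>1,\qquad\frac{2\beta}{1+\theta}<\rho,\qquad\frac{2\,t!}{K}<\rho^t.
\end{equation}
Put $\alpha_j=a_j^t/2^j$. By~\eqref{eq:bounds}, $\alpha_j\le2\,t!$ for large $j$, and $\alpha_{ts}\ge1-o(1)$ as $s\to\infty$. If $a_{j-1}>\beta a_j$, then $\alpha_{j-1}>2\beta^t\alpha_j$.

Fix an integer $B$ with $(2\beta^t)^B>4\,t!$. For large $s$, the inequality $a_{j-1}>\beta a_j$ cannot hold for all $j$ with $ts-B<j\le ts$, since that would give $\alpha_{ts-B}>2\,t!$. Let $j$ be the largest index in this range with $a_{j-1}\le\beta a_j$. Then $\alpha_j\ge\alpha_{ts}\ge1-o(1)$. For $m=j+1$ and large $s$, \eqref{eq:const} gives
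\[
\Bigl(\frac{t!\,2^m}K\Bigr)^{1/t}=\Bigl(\frac{2\,t!}{K\alpha_j}\Bigr)^{1/t}a_{m-1}<\rho a_{m-1},\qquad
\frac{2(a_{m-2}+1)}{1+\theta}<\rho a_{m-1}.
\]
By Theorem~\ref{thm:structure}, every $[n,n-m,\ge d]$ code with $n\ge\rho a_{m-1}$ is even. There is such an $m$ within distance $B$ of every large multiple of $t$, so the gaps are bounded.
\end{proof}

\begin{remark}
Theorems~\ref{thm:lengths} and~\ref{thm:structure} apply to every $t\ge2$, but the inequalities~\eqref{eq:const} have no solution with $\rho<1$ when $t=5$. Thus our argument does not prove alternation at minimum distance $12$.
\end{remark}

\section{Conclusion}\label{sec:conc}

The lengths of binary LCD codes with given codimension and minimum distance are governed by the numbers $L(m,d)$. Their values for $d\le4$ turn the necessary condition of Ishizuka and Kamio into an exact criterion and give $d_2^E(n,n-m)$ whenever $n>N(m,5)$. A bound on the length of odd-like codes, which needs no classification, shows that the alternation persists at minimum distances $6$, $8$ and $10$.

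Several problems remain. For $m\ge11$, the range $n\le N(m,5)$ is tied to the open problem of finding the longest double-error-correcting linear codes. Our results for $d\ge6$ are asymptotic, and we give no explicit bound on how large $m$ must be. We do not know whether alternation occurs in every large codimension for $d=6$, or in infinitely many codimensions for every even $d\ge12$.

\end{document}
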